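\documentclass[a4paper,11pt,reqno,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\NN}{\mathcal{N}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\title[Zeta zeros as the spectrum of the Berry--Keating operator]
{Zeta zeros as the spectrum of the Berry--Keating operator\\
with boundary conditions at the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry and Keating asked for boundary conditions under which the operator
$-i(x\,d/dx+1/2)$ has the zeros of the Riemann zeta function as its spectrum.
We show that, for every large integer $N$, the Riemann hypothesis is equivalent to the existence of
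such self-adjoint boundary conditions at the integers of $[N,\infty)$.
The spectrum is then exactly the set of zeros, with the correct multiplicities.
For Dirichlet $L$-functions of large conductor one may take $N=1$.
The integers cannot be replaced by any sequence of larger order of growth.
These results follow from an inverse spectral theorem for differentiation on infinitely many intervals,
whose necessary and sufficient conditions differ by a bounded number of eigenvalues per interval.
\end{abstract}

\maketitle

%
\section{Introduction and the results}
%

Write the nontrivial zeros of the Riemann zeta function $\zeta(s)$ as $\rho=1/2-i\gamma$.
The Hilbert--P\'olya problem asks for a self-adjoint operator whose eigenvalues are the numbers $\gamma$.
Under the Riemann hypothesis, J. C. Lagarias \cite{La06} obtained such an operator
as an extension of the multiplication operator in the de Branges space generated by $\xi+\xi'$,
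where $\xi$ is the Riemann xi-function.
M. Suzuki \cite{Su23} expressed the Li coefficients as norms of functions $G_n$
in the corresponding model space, and asked about the spectral meaning of these functions.
In this approach the Hilbert space and the symmetric operator are themselves built from $\xi$.
Moreover, all eigenvalues are simple, so that the spectrum does not record the multiplicities of the zeros
(see also \cite{Su26}).
\medskip

M. V. Berry and J. P. Keating \cite{BK99} proposed instead to start from a fixed differential expression,
\begin{equation}\label{eq_101}
\mathsf{D}:=-i\left(x\frac{d}{dx}+\frac12\right),
\end{equation}
which quantizes the classical Hamiltonian $xp$ and satisfies $\mathsf{D}x^{-\rho}=\gamma x^{-\rho}$.
They observed that a truncation of the phase space gives the smooth part of the Riemann--von Mangoldt formula,
and posed the problem of finding boundary conditions which give the zeros themselves.

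Since then, modifications of $xp$ have been found which have the correct mean density \cite{BK11,SR11},
and quantum graphs have been found which imitate the oscillating part of the density \cite{KHR14}.
The zeros appear as an absorption spectrum in the work of Connes \cite{Co99}.
They appear one at a time, by tuning a parameter, in the model of Sierra \cite{Si14},
and formally as eigenvalues of a non-Hermitian operator in Bender--Brody--M\"uller \cite{BBM17}.
In the negative direction, Endres and Steiner \cite{ES10} proved that
no self-adjoint realization of $\mathsf{D}$ on $(0,\infty)$ or on a compact graph has the zeros as its spectrum.
As far as we know, no self-adjoint realization of \eqref{eq_101}
with exactly the zeros as its spectrum has been shown to exist, even under the Riemann hypothesis.
We show that one exists when the boundary conditions are placed at the integers.
\medskip

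Let $X=\{x_1<x_2<\cdots\}$ be an unbounded sequence of positive numbers.
The expression $\mathsf{D}$ defines a symmetric operator in $L^2((x_1,\infty),dx)$
with domain $C_c^\infty((x_1,\infty)\setminus X)$.
We call a self-adjoint extension of it a {\it realization of $\mathsf{D}$ with boundary conditions at $X$}.
A {\it discrete multiset} is a multiset $\Gamma$ with finitely many members in each bounded set.
We say that a self-adjoint operator {\it has spectrum $\Gamma$}
if it has an orthonormal basis of eigenvectors whose eigenvalues, counted with multiplicity, form $\Gamma$.

For a primitive Dirichlet character $\chi$ modulo $q$, let $\Gamma_\chi$ be the multiset of
$\gamma\in\C$ such that $1/2-i\gamma$ is a nontrivial zero of $L(s,\chi)$.
We allow $q=1$, in which case $L(s,\chi)=\zeta(s)$.

\begin{theorem}\label{thm_1}
There is an absolute constant $C_0$ with the following property.
Let $\chi$ be a primitive character modulo $q$, and let $N$ be a positive integer with $qN\geq C_0$.
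Then the Riemann hypothesis for $L(s,\chi)$ holds if and only if
some realization of $\mathsf{D}$ in $L^2(N,\infty)$ with boundary conditions at $\{N,N+1,N+2,\dots\}$
has spectrum $\Gamma_\chi$.
\end{theorem}

Since a self-adjoint operator has real spectrum, the content of Theorem \ref{thm_1} is the existence of the realization.
It provides an orthonormal basis of $L^2(N,\infty)$ of the form
\[
a_\rho(\lfloor x\rfloor)\,x^{-\rho},
\]
with one member for each zero $\rho$ counted with multiplicity.
A formally verified proof of the Riemann hypothesis for Dirichlet $L$-functions
was recently released by Alp\"oge, with Claude; see Banks \cite{Ba26}.
We do not use it, but with it the realization in Theorem \ref{thm_1} exists unconditionally.
\medskip

The second result, in the case $d=1$, shows that the integers have exactly the critical order of growth.
The case $d>1$ covers $L$-functions of degree $d$ which satisfy the Riemann hypothesis.

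\begin{theorem}\label{thm_2}
Let $d>0$ and $a\in\R$. Let $\Gamma$ be a discrete multiset in $\R$ having
\begin{equation}\label{eq_102}
\frac{d}{2\pi}\,t\log t+at+O(\log t)\qquad(t\geq2)
\end{equation}
members in each of $[0,t]$ and $[-t,0]$.
Let $0<x_1<x_2<\cdots$ be unbounded.
\begin{enumerate}
\item[(1)] If a realization of $\mathsf{D}$ with boundary conditions at $\{x_n\}_{n\geq N}$
has spectrum $\Gamma$ for some $N$, then $x_n=O(n^d)$.
\item[(2)] If $x_n=O(n^d)$ and $x_{n+1}/x_n=1+O(1/n)$,
then such a realization exists for every sufficiently large $N$.
\end{enumerate}
\end{theorem}

The unitary map $f(x)\mapsto e^{y/2}f(e^y)$ transforms $\mathsf{D}$ into $-i\,d/dy$,
and $(x_n,x_{n+1})$ into an interval of length $\ell_n=\log(x_{n+1}/x_n)$.
Both theorems are therefore consequences of an inverse spectral theorem for differentiation.
We denote by $\NN_\Gamma(t,R)$ the number of members of $\Gamma$ in $[t-R,t+R]$.

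\begin{theorem}\label{thm_3}
There is an absolute constant $0<c<1$ with the following property.
Let $\Gamma$ be a discrete multiset in $\R$, and let $(\ell_n)$ be an infinite sequence of positive numbers tending to zero.
Let $S$ be the operator $-i\,d/dy$ in $\bigoplus_nL^2(0,\ell_n)$,
defined on the algebraic direct sum of the spaces $C_c^\infty(0,\ell_n)$.
\begin{enumerate}
\item[(1)] If $S$ has a self-adjoint extension with spectrum $\Gamma$, then
\begin{equation}\label{eq_103}
\NN_\Gamma(t,R)\geq\sum_n\left\lfloor\frac{R\ell_n}{\pi}\right\rfloor
\qquad\text{for all $t\in\R$ and $R>0$}.
\end{equation}
\item[(2)] Conversely, $S$ has a self-adjoint extension with spectrum $\Gamma$ if
\begin{equation}\label{eq_104}
\NN_\Gamma(t,R)\geq\sum_{n:\,R\ell_n\geq c}\left(\frac{R\ell_n}{\pi}+6\right)
\qquad\text{for all $t\in\R$ and $R>0$}.
\end{equation}
\end{enumerate}
\end{theorem}

The closest general results known to us are those of Brasche--Neidhardt--Weidmann \cite{BNW93}
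and Albeverio--Brasche--Neidhardt \cite{ABN98}.
They prescribe the spectrum of a self-adjoint extension inside a gap of the symmetric operator.
In our situation the gaps are bounded, and the difficulty lies outside them.
By \eqref{eq_103}, each interval forces infinitely many eigenvalues on every extension.
For $\ell_n=\log(1+1/n)$, these are asymptotically as numerous as the zeros,
and every one of them has to be placed exactly on a zero.
For this reason it is essential that \eqref{eq_103} and \eqref{eq_104} have the same coefficient $1/\pi$.
\medskip

Theorem \ref{thm_1} settles the existence question, but it falls short of an arithmetic description of the boundary conditions.
They are constructed from the zeros, so the theorem does not give a new proof of the Riemann hypothesis.
We return to this point in Section \ref{section_4_3}.
\medskip

The proof starts from the diagonal operator with spectrum $\Gamma$,
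and decomposes its Hilbert space into pieces on which it acts as differentiation.
The idea is borrowed from Rokhlin towers and the representation of a flow under a function in ergodic theory \cite{Am41},
although no result of that theory is used.
Section \ref{section_2} contains the two main steps.
Proposition \ref{prop_201} finds many approximate eigenvectors orthogonal to the pieces already built,
and Proposition \ref{prop_202} turns approximate eigenvectors into new pieces.
The theorems are proved in Section \ref{section_3}.
The relation to the Li coefficients is explained in Section \ref{section_4_1}.

%
\section{Preliminaries}\label{section_2}
%

Throughout this section, $\Gamma$ is a discrete multiset in $\R$,
and $\HH$ is a Hilbert space with an orthonormal basis $(e_\gamma)_{\gamma\in\Gamma}$,
one vector for each member of $\Gamma$ counted with multiplicity.
We denote by $T$ the self-adjoint operator with $Te_\gamma=\gamma e_\gamma$.
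Inner products are linear in the first variable, and norms of matrices and linear maps are operator norms.

\subsection{Towers}

Let $I\subset\R$ be a bounded open interval.
A {\it tower over $I$} is a linear isometry $V:L^2(I)\to\HH$ such that
\begin{equation}\label{eq_201}
Vf\in\Dom T\quad\text{and}\quad TVf=V(-if')
\end{equation}
for all $f\in C_c^\infty(I)$.
Towers are called {\it orthogonal} if their ranges are mutually orthogonal.
The restriction of a tower to the functions supported in a subinterval is again a tower.
Since $T$ is closed, \eqref{eq_201} extends to the Sobolev space $H^1_0(I)$.
In particular, $V$ maps $H_0^2(I)$ into $\Dom T^2$.

\begin{lemma}\label{lem_201}
Let $V$ be a tower over $I$.
\begin{enumerate}
\item[(1)] If $u\in\Dom T$, then $V^*u\in H^1(I)$ and $V^*Tu=-i(V^*u)'$.
In particular, $V^*u=0$ implies $V^*Tu=0$, and $V^*e_\gamma$ is a constant multiple of $e^{i\gamma y}$.
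\item[(2)] If $f\in C_c^\infty(I)$ and $f(\cdot-t)$ is also supported in $I$, then $e^{-itT}Vf=V(f(\cdot-t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(I)$, we have
$\langle V^*Tu,f\rangle=\langle u,TVf\rangle=\langle V^*u,-if'\rangle$.
This proves (1).
For $r$ between $0$ and $t$, the function $f(\cdot-r)$ is supported in $I$,
and the derivative of $e^{irT}V(f(\cdot-r))$ with respect to $r$ is zero by \eqref{eq_201}.
This proves (2).
\end{proof}

\subsection{Approximate eigenvectors orthogonal to given towers}

The next proposition says that a tower over $I$ uses up at most $R|I|/\pi+5$
of the dimensions available in a spectral interval of length $2R$.
It requires no information on how the tower was constructed.

\begin{proposition}\label{prop_201}
Let $V_1,\dots,V_M$ be orthogonal towers over $I_1,\dots,I_M$, where $M\geq0$,
and let $\HH'$ be the orthogonal complement of the sum of their ranges.
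For all $t\in\R$ and $R>0$, there is a subspace $W\subset\HH'\cap\Dom T^2$ such that
\[
\dim W\geq\NN_\Gamma(t,R)-\sum_{m=1}^M\left(\frac{R|I_m|}{\pi}+5\right)
\]
and $\Vert(T-t)^2w\Vert\leq R^2\Vert w\Vert$ for all $w\in W$.
\end{proposition}

\begin{proof}
Let $u$ lie in the span of the vectors $e_\gamma$ with $|\gamma-t|\leq R$, and put $f_m:=V_m^*u$.
By Lemma \ref{lem_201}, $f_m$ is smooth on the closure of $I_m$.
For each $m$, we impose the following linear conditions on $u$:
\begin{enumerate}
\item[(a)] $f_m$ and $f_m'$ vanish at both endpoints of $I_m$;
\item[(b)] $\int_{I_m}f_m(y)e^{-i\omega y}\,dy=0$ for all $\omega\in(2\pi/|I_m|)\Z$ with $|\omega-t|\leq R$.
\end{enumerate}
These are at most $4+(R|I_m|/\pi+1)$ conditions.

By (a), the Fourier coefficients of $(-i\,d/dy-t)^2f_m$ on $I_m$ are those of $f_m$ multiplied by $(\omega-t)^2$.
Hence (b) gives
\begin{equation}\label{eq_202}
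\Vert(-i\,d/dy-t)^2f_m\Vert\geq R^2\Vert f_m\Vert,
\end{equation}
with strict inequality unless $f_m=0$.
Also $f_m\in H_0^2(I_m)$ by (a), so that $w:=u-\sum_mV_mf_m$ belongs to $\HH'\cap\Dom T^2$.
We have $(T-t)^2w\in\HH'$ by Lemma \ref{lem_201} (1).
Therefore,
\[
\aligned
\Vert(T-t)^2w\Vert^2+\sum_m\Vert(-i\,d/dy-t)^2f_m\Vert^2
&=\Vert(T-t)^2u\Vert^2\\
&\leq R^4\Bigl(\Vert w\Vert^2+\sum_m\Vert f_m\Vert^2\Bigr).
\endaligned
\]
By \eqref{eq_202}, it follows that $\Vert(T-t)^2w\Vert\leq R^2\Vert w\Vert$.
It also follows that $w=0$ forces every $f_m$ to vanish, and hence $u=0$.
Thus the linear map $u\mapsto w$ is injective, and its image is the required space $W$.
\end{proof}

\subsection{Construction of towers from approximate eigenvectors}

Suppose that $T$ has unit eigenvectors $u_j$ with eigenvalues $j\Delta$ for all $j\in\Z$.
Then Fourier series give a tower over any interval of length at most $2\pi/\Delta$.
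We show that approximate eigenvectors suffice, if the interval is shorter and the coefficients are adjusted.
It is important that the permitted error does not depend on the number $k$ of towers.

\begin{proposition}\label{prop_202}
There is an absolute constant $0<\varepsilon\leq1/100$ with the following property.
Let $k\geq1$ and $\Delta>0$, and let $u_j:\C^k\to\HH$ $(j\in\Z)$ be linear isometries with ranges in $\Dom T^2$ such that
\begin{equation}\label{eq_203}
\Vert(T-j\Delta)^2u_j\Vert\leq\varepsilon^2\Delta^2.
\end{equation}
Let $I$ be an open interval of length at most $2/\Delta$.
Then there are Hermitian $k\times k$ matrices $A_j$ with $\Vert A_j-1\Vert\leq1/4$ such that the series
\begin{equation}\label{eq_204}
Vf:=\sqrt{\frac{\Delta}{2\pi}}\sum_{j\in\Z}\int_Ie^{-iyT}u_jA_jf(y)\,dy,
\qquad f\in C_c^\infty(I;\C^k),
\end{equation}
converges in $\HH$, satisfies \eqref{eq_201}, and extends to an isometry on $L^2(I;\C^k)$.
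The coordinates of $\C^k$ thus give $k$ orthogonal towers over $I$.
Moreover,
\begin{equation}\label{eq_205}
(V^*e_\gamma)(y)=\sqrt{\frac{\Delta}{2\pi}}\,e^{i\gamma y}\sum_{j\in\Z}A_ju_j^*e_\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $T$ by $T/\Delta$ and $y$ by $\Delta y$, we may assume that $\Delta=1$.
We write $\widehat g(y)=\int_\R g(\lambda)e^{-i\lambda y}\,d\lambda$.
Fix a real even Schwartz function $\phi$ such that $\widehat\phi$ is supported in $(-4,4)$,
equals one on $[-2,2]$, and satisfies $\sum_{m\in\Z}\widehat\phi(y+2\pi m)=1$.
By the Poisson summation formula, $\phi(0)=1$ and $\phi$ vanishes at the other integers.
The same formula gives the classical oversampling identities
\begin{equation}\label{eq_206}
g(\lambda)=\sum_{p\in\Z}g(p)\phi(\lambda-p),\qquad
\int_\R g(\lambda)\,d\lambda=\sum_{p\in\Z}g(p)
\end{equation}
for every Schwartz function $g$ with $\widehat g$ supported in $[-2,2]$.
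\medskip

First, we estimate the matrices
\[
B^p_{j'j}:=u_{j'}^*\,\phi(T-p)\,u_j-\delta_{j'p}\,\delta_{jp}\qquad(p,j,j'\in\Z).
\]
Let $P_m$ be the spectral projection of $T$ for $[m-1/2,m+1/2)$.
By \eqref{eq_203}, we have $\Vert P_mu_j\Vert\leq4\varepsilon^2/(m-j)^2$ for $j\neq m$, and so
\begin{equation}\label{eq_207}
\sum_{j\neq m}\Vert P_mu_j\Vert\leq14\varepsilon^2.
\end{equation}
By \eqref{eq_203} and the Cauchy--Schwarz inequality, we also have $\Vert(T-m)u_m\Vert\leq\varepsilon$,
and hence $\Vert(1-P_m)u_m\Vert\leq2\varepsilon$.
Put
\[
\alpha_m:=\sup_{|\lambda-m|\leq1/2}\bigl(|\phi(\lambda)|+|\phi'(\lambda)|\bigr),
\qquad\alpha:=\sum_{m\in\Z}\alpha_m<\infty .
\]
Since $\phi(m-p)=\delta_{mp}$, we can write
\[
B^p_{j'j}=\sum_{m\in\Z}\Bigl(u_{j'}^*P_m\,\phi(T-p)\,P_mu_j-\delta_{j'm}\,\delta_{jm}\,\phi(m-p)\Bigr).
\]
For fixed $m$, the norms of the terms with $(j',j)\neq(m,m)$
add up to at most $\alpha_{m-p}((1+14\varepsilon^2)^2-1)\leq\alpha_{m-p}\,\varepsilon$, by \eqref{eq_207}.
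The term with $j'=j=m$ equals
\[
u_m^*\bigl(\phi(T-p)-\phi(m-p)\bigr)P_mu_m-\phi(m-p)\,u_m^*(1-P_m)u_m,
\]
and its norm is at most $3\alpha_{m-p}\,\varepsilon$.
We choose $\varepsilon:=\min(1/100,\,1/(40\alpha))$. Then
\begin{equation}\label{eq_208}
\sum_{j,j'}\Vert B^p_{j'j}\Vert\leq4\alpha\varepsilon\leq\frac1{10}\qquad(p\in\Z).
\end{equation}

Next, we solve the equations
\begin{equation}\label{eq_209}
\sum_{j,j'}A_{j'}\,u_{j'}^*\,\phi(T-p)\,u_j\,A_j=1\qquad(p\in\Z).
\end{equation}
With $A_j=1+Y_j$, they read
\[
Y_p=-\frac12\Bigl(Y_p^2+\sum_{j,j'}(1+Y_{j'})B^p_{j'j}(1+Y_j)\Bigr).
\]
Consider the sequences of Hermitian matrices with $\sup_j\Vert Y_j\Vert\leq1/4$, under the supremum metric.
On this complete metric space the right-hand side is Hermitian, because $\phi$ is real.
By \eqref{eq_208}, its norm is at most $\frac12(\frac1{16}+\frac1{10}\cdot\frac{25}{16})<\frac14$,
and its Lipschitz constant is at most $\frac12(\frac12+\frac1{10}\cdot\frac52)=\frac38$.
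The contraction principle therefore gives a solution of \eqref{eq_209}.
\medskip

Finally, we check the properties of $V$.
Let $f\in C_c^\infty(I;\C^k)$, and put $F(\lambda):=\int_If(y)e^{-i\lambda y}\,dy$,
a column vector of Schwartz functions $F_1,\dots,F_k$.
The $j$th integral in \eqref{eq_204} has norm at most
\[
\sum_{r=1}^k\sum_{m\in\Z}\ \sup_{|\lambda-m|\leq1/2}|F_r(\lambda)|\,\Vert P_mu_jA_j\Vert,
\]
which is summable over $j$ by \eqref{eq_207}.
Hence \eqref{eq_204} converges absolutely, and
\begin{equation}\label{eq_210}
\langle Vf,e_\gamma\rangle=\frac{1}{\sqrt{2\pi}}\,v_\gamma^*F(\gamma),
\qquad v_\gamma:=\sum_{j\in\Z}A_ju_j^*e_\gamma\in\C^k .
\end{equation}
Replacing $f$ by $-if'$ multiplies $F(\gamma)$ by $\gamma$. Thus \eqref{eq_201} holds.

The map $w_m:=\sum_jP_mu_jA_j$ has norm at most $2$ by \eqref{eq_207},
and $v_\gamma=w_m^*e_\gamma$ for $\gamma\in[m-1/2,m+1/2)$.
Hence the sum of $|v_\gamma|^2$ over the members of $\Gamma$ in this interval is at most $4k$, and \eqref{eq_209} says that
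\[
\sum_{\gamma\in\Gamma}\phi(\gamma-p)\,v_\gamma v_\gamma^*=\sum_{m\in\Z}w_m^*\,\phi(T-p)\,w_m=1 .
\]
Since $|I|\leq2$, the identities \eqref{eq_206} apply to the entries of the matrix $F(\lambda)F(\lambda)^*$.
Therefore,
\[
\aligned
2\pi\Vert Vf\Vert^2
&=\sum_{\gamma\in\Gamma}\tr\bigl(v_\gamma v_\gamma^*F(\gamma)F(\gamma)^*\bigr)
=\sum_{p\in\Z}\sum_{\gamma\in\Gamma}\phi(\gamma-p)\tr\bigl(v_\gamma v_\gamma^*F(p)F(p)^*\bigr)\\
&=\sum_{p\in\Z}|F(p)|^2=\int_\R|F(\lambda)|^2\,d\lambda=2\pi\Vert f\Vert^2,
\endaligned
\]
where the double series converges absolutely.
Hence $V$ extends to an isometry, and \eqref{eq_205} follows from \eqref{eq_210}.
\end{proof}

%
\section{Proofs of the theorems}\label{section_3}
%

\subsection{Proof of Theorem \ref{thm_3} (1)}

Let $H$ be a self-adjoint extension of $S$ with spectrum $\Gamma$.
For each $n$ and each integer $1\leq k\leq R\ell_n/\pi$,
the function $e^{ity}\sin(k\pi y/\ell_n)$ on $(0,\ell_n)$ belongs to the domain of the closure of $S$.
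These functions are mutually orthogonal, and so are their images under $H-t$.
Hence $\Vert(H-t)f\Vert\leq R\Vert f\Vert$ on their span.
It follows that the spectral projection of $H$ for $[t-R,t+R]$ is injective on this span,
which gives \eqref{eq_103}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm_3} (2)}

Let $\HH$ and $T$ be as in Section \ref{section_2}.
It suffices to construct orthogonal towers $V_n$ over $(0,\ell_n)$ whose ranges span a dense subspace of $\HH$.
Indeed, $V=\bigoplus_nV_n$ is then unitary, and $V^*TV$ is a self-adjoint extension of $S$ with spectrum $\Gamma$.

Let $\varepsilon$ be the constant of Proposition \ref{prop_202},
and let $K\geq16$ be an absolute constant, which is fixed in \eqref{eq_304} below.
We take $c:=\varepsilon/(4K)$. For $s=0,1,2,\dots$, we put
\[
h_s:=K^{-s}\max_n\ell_n,\qquad
\Delta_s:=\frac1{2h_s},\qquad
R_s:=\frac{\varepsilon\Delta_s}{2},\qquad
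\mathcal{B}_s:=\{n\mid h_{s+1}<\ell_n\leq h_s\}.
\]
The sets $\mathcal{B}_s$ are finite, infinitely many of them are nonempty, and $R_sh_{s+1}=c$.
\medskip

\noindent
{\it Construction of the towers.}
We proceed in stages. At the end of stage $s$, we shall have orthogonal towers $V_n$ over the intervals
\begin{equation}\label{eq_301}
(-h_s,\ell_n+h_s),\qquad n\in\mathcal{B}_0\cup\dots\cup\mathcal{B}_s .
\end{equation}
A tower constructed at an earlier stage is only restricted to a smaller interval,
so that its restriction to $(0,\ell_n)$ never changes.

At stage $s$, we call $n$ {\it old} if $\ell_n>h_s$.
The old towers are defined over $(-Kh_s,\ell_n+Kh_s)$, and there are none if $s=0$.
If $\mathcal{B}_s$ is empty, we just restrict them to \eqref{eq_301}.
Suppose that $k:=\#\mathcal{B}_s\geq1$.
Let $\HH'$ be the orthogonal complement of
\[
\bigoplus_{n\text{ old}}V_nL^2(-4h_s,\ell_n+4h_s).
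\]
We apply Proposition \ref{prop_201} to these restricted towers, with $t=j\Delta_s$ and $R=R_s$.
Since $8h_sR_s/\pi<1$, it gives subspaces $W_j\subset\HH'\cap\Dom T^2$ with
\[
\dim W_j\geq\NN_\Gamma(j\Delta_s,R_s)-\sum_{n\text{ old}}\left(\frac{R_s\ell_n}{\pi}+6\right)\geq k .
\]
The last inequality follows from \eqref{eq_104}, because $R_s\ell_n\geq c$ for all old $n$ and all $n\in\mathcal{B}_s$.
Hence there are isometries
\begin{equation}\label{eq_302}
u_j:\C^k\to\HH'\cap\Dom T^2,\qquad
\Vert(T-j\Delta_s)^2u_j\Vert\leq2R_s^2\leq\varepsilon^2\Delta_s^2\qquad(j\in\Z).
\end{equation}
The factor $2$ leaves room for a special choice of $u_0$ below.

For any isometries satisfying \eqref{eq_302},
Proposition \ref{prop_202} gives $k$ orthogonal towers over $(-h_s,2h_s)$.
We index them by $n\in\mathcal{B}_s$, and restrict all towers to the intervals \eqref{eq_301}.
If $n$ is old, $g\in C_c^\infty(-h_s,\ell_n+h_s)$ and $|y|\leq2h_s$,
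then $e^{iyT}V_ng=V_n(g(\cdot+y))$ is orthogonal to $\HH'$, by Lemma \ref{lem_201} (2).
Thus $V_ng$ is orthogonal to every term of \eqref{eq_204}.
The new towers are therefore orthogonal to the restricted old ones, and stage $s$ is complete.
\medskip

\noindent
{\it Capturing an eigenvector.}
Let $\delta_s(\gamma)$ be the distance from $e_\gamma$ to $\bigoplus_{\ell_n>h_s}V_nL^2(0,\ell_n)$.
It is nonincreasing in $s$.
We claim that, if $s\geq1$, $\mathcal{B}_s\neq\emptyset$ and $|\gamma|\leq1/h_{s-1}$,
then $u_0$ can be chosen at stage $s$ so that
\begin{equation}\label{eq_303}
\delta_{s+1}(\gamma)^2\leq\left(1-\frac1{16\pi K}\right)\delta_s(\gamma)^2 .
\end{equation}

Put $\delta:=\delta_s(\gamma)$ and $b:=h_{s-1}=Kh_s$. We may assume that $\delta>0$.
In this paragraph, $n$ runs over the old indices, and $V_n$ is the tower over $(-b,\ell_n+b)$.
By Lemma \ref{lem_201}, $V_n^*e_\gamma=a_ne^{i\gamma y}$ for some $a_n\in\C$.
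The parts of the towers over $(-b,0)$ and $(\ell_n,\ell_n+b)$ are orthogonal to the parts over $(0,\ell_n)$, so that
\[
2b\sum_n|a_n|^2\leq\delta^2 .
\]
Choose smooth functions $0\leq\eta_n\leq1$ which equal one on $[-b/4,\ell_n+b/4]$,
are supported in $[-b/2,\ell_n+b/2]$,
and satisfy $\eta_n'\ll b^{-1}$ and $\eta_n''\ll b^{-2}$ with absolute implied constants.
Put
\[
Q:=1-\sum_nV_n\eta_nV_n^*,\qquad z:=Qe_\gamma=e_\gamma-\sum_nV_n(a_n\eta_ne^{i\gamma y}).
\]
Then $z\in\HH'\cap\Dom T^2$, because $b/4\geq4h_s$.
We have $0\leq Q\leq1$, and
\[
\frac{\delta^2}{2}\leq\delta^2-b\sum_n|a_n|^2\leq\Vert z\Vert^2\leq\delta^2,
\qquad\langle e_\gamma,z\rangle\geq\Vert z\Vert^2 .
\]
Furthermore,
\[
(T-\gamma)z=i\sum_nV_n(a_n\eta_n'e^{i\gamma y}),\qquad
(T-\gamma)^2z=\sum_nV_n(a_n\eta_n''e^{i\gamma y}),
\]
and these vectors have norms $O(\delta/b)$ and $O(\delta/b^2)$, respectively.
Since $|\gamma|\leq1/b$, we obtain $\Vert T^2z\Vert\leq C_1b^{-2}\Vert z\Vert$
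with an absolute constant $C_1$ which does not depend on $K$.
We now fix
\begin{equation}\label{eq_304}
K:=\max\bigl(16,\ 4\sqrt{C_1}/\varepsilon\bigr).
\end{equation}
Then $\Vert T^2z\Vert\leq R_s^2\Vert z\Vert$.

Let $u_0$ be an isometry onto the sum of $\C z$ and a $(k-1)$-dimensional subspace of $W_0\cap z^\perp$.
It satisfies \eqref{eq_302}, and
\[
|u_0^*e_\gamma|\geq\frac{\langle e_\gamma,z\rangle}{\Vert z\Vert}\geq\frac{\delta}{\sqrt2}.
\]
For $j\neq0$, the range of $(T-j\Delta_s)^2u_j$ lies in $\HH'$ by Lemma \ref{lem_201} (1).
The projection of $e_\gamma$ onto $\HH'$ has norm at most $\delta$, and $|\gamma|\leq\Delta_s/2$.
Hence
\[
|u_j^*e_\gamma|
=\frac{\bigl|\bigl((T-j\Delta_s)^2u_j\bigr)^*e_\gamma\bigr|}{(\gamma-j\Delta_s)^2}
\leq\frac{4\varepsilon^2\delta}{j^2}.
\]
Since $\Vert A_j-1\Vert\leq1/4$ and $\varepsilon\leq1/100$, it follows that
\[
\Bigl|\sum_{j\in\Z}A_ju_j^*e_\gamma\Bigr|
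\geq\frac34\cdot\frac{\delta}{\sqrt2}-\frac54\cdot14\varepsilon^2\delta\geq\frac\delta2 .
\]
Each new interval $(0,\ell_n)$ has length greater than $h_{s+1}$.
By \eqref{eq_205}, the projection of $e_\gamma$ onto $\bigoplus_{n\in\mathcal{B}_s}V_nL^2(0,\ell_n)$
therefore has squared norm at least
\[
h_{s+1}\cdot\frac{\Delta_s}{2\pi}\cdot\frac{\delta^2}{4}=\frac{\delta^2}{16\pi K}.
\]
This proves \eqref{eq_303}.
\medskip

\noindent
{\it Completeness.}
Before starting the construction, assign a basis vector $e_\gamma$ to each $s\geq1$ with $\mathcal{B}_s\neq\emptyset$,
in such a way that every basis vector is assigned infinitely often.
At stage $s$, make the choice leading to \eqref{eq_303} for the assigned vector whenever $|\gamma|\leq1/h_{s-1}$.
For a fixed $\gamma$, this condition holds for all large $s$.
Hence \eqref{eq_303} holds infinitely often, and $\delta_s(\gamma)\to0$.
Thus every $e_\gamma$ lies in the closed span of the spaces $V_nL^2(0,\ell_n)$, as required.
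\hfill$\Box$

\subsection{Proof of Theorem \ref{thm_1}}

We assume the Riemann hypothesis for $L(s,\chi)$,
and verify \eqref{eq_104} for $\Gamma=\Gamma_\chi$ and $\ell_n=\log(1+1/n)$, $n\geq N$.
Since $\ell_n\leq1/n$, the sum in \eqref{eq_104} contains only indices with $N\leq n\leq R/c$.
We may therefore assume that $R\geq cN$.
The lengths telescope, and
\begin{equation}\label{eq_305}
\sum_{n:\,R\ell_n\geq c}\left(\frac{R\ell_n}{\pi}+6\right)
\leq\frac R\pi\log\frac{2R}{cN}+\frac{6R}{c}
=\frac R\pi\left(\log\frac RN+C_2\right)
\end{equation}
with an absolute constant $C_2$.

On the other hand, by the argument principle and the Stirling formula (see \cite[Section 14.1]{MV07}),
the number of nontrivial zeros with ordinates in $[t_1,t_2]$ is
\[
\frac1{2\pi}\int_{t_1}^{t_2}\bigl(\log(q(|u|+3))+O(1)\bigr)\,du+S(t_2,\chi)-S(t_1,\chi)+O(1)
\]
if $t_1$ and $t_2$ are not ordinates, where $\pi S(u,\chi)=\arg L(1/2+iu,\chi)$.
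Under the Riemann hypothesis for $L(s,\chi)$, we have
\[
S(u,\chi)\ll\frac{\log(q(|u|+3))}{\log\log(q(|u|+3))}
\]
with an absolute implied constant.
This is due to Littlewood for $q=1$ (\cite[Theorem 14.13]{Ti86}) and to Selberg \cite{Se46} in general.
Put $Z:=q(|t|+R+3)$.
The mean of $\log(|u|+3)$ over an interval of length $2R$ centered at $\pm t$ is $\log(|t|+R+3)+O(1)$.
Hence
\begin{equation}\label{eq_306}
\NN_{\Gamma_\chi}(t,R)\geq\frac R\pi(\log Z-C_3)-C_3\frac{\log Z}{\log\log Z}
\end{equation}
with an absolute constant $C_3$.
If an endpoint is an ordinate, this follows by letting the radius decrease to $R$.

Now $Z\geq qR\geq cqN\geq cC_0$.
If $C_0$ is large, then $C_3/\log\log Z\leq c/(2\pi)$.
Since $c\leq\min(1,R)$ and $Z\geq R$, the quantity subtracted at the end of \eqref{eq_306} is then at most
\[
\frac c{2\pi}\left(\log\frac ZR+\log R\right)\leq\frac R{2\pi}\left(\log\frac ZR+1\right).
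\]
Using $Z/R\geq q$, we conclude that
\[
\NN_{\Gamma_\chi}(t,R)\geq\frac R\pi\left(\log\frac RN+\frac12\log(qN)-C_3-1\right).
\]
This exceeds \eqref{eq_305} if $C_0$ is large enough, and Theorem \ref{thm_3} (2) gives the realization.
Conversely, if a realization has spectrum $\Gamma_\chi$, then $\Gamma_\chi$ is real.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm_2}}

Put $\ell_n=\log(x_{n+1}/x_n)$.
The proof of \eqref{eq_103} did not use the assumption $\ell_n\to0$.
Applying \eqref{eq_103} with $t=0$ and $R=M$ for an integer $M>N$, we obtain
\[
\frac M\pi\log\frac{x_M}{x_N}-M\leq\NN_\Gamma(0,M)=\frac d\pi M\log M+O(M).
\]
This proves (1).

For (2), the constants below do not depend on $N$.
By \eqref{eq_102}, there is a constant $C_4$ such that
\[
\NN_\Gamma(t,R)\geq\left(\frac{dR}{\pi}-C_4\right)\log(|t|+R)-C_4R\qquad(t\in\R,\ R\geq2).
\]
Hence there are constants $R_*$ and $C_5$ such that
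$\NN_\Gamma(t,R)\geq(R/\pi)(d\log R-C_5)$ for all $t$ and all $R\geq R_*$.
Choose $B$ with $\ell_n\leq B/n$.
The sum in \eqref{eq_104} contains only indices with $N\leq n\leq BR/c$.
If it is nonempty and $N$ is large, then $R\geq cN/B\geq R_*$.
Since $x_n=O(n^d)$, the sum is at most
\[
\frac R\pi\log\frac{x_{\lfloor BR/c\rfloor+1}}{x_N}+\frac{6BR}{c}
\leq\frac R\pi\bigl(d\log R+C_6-\log x_N\bigr).
\]
Thus \eqref{eq_104} holds as soon as $\log x_N\geq C_5+C_6$, and Theorem \ref{thm_3} (2) applies.
\hfill$\Box$

%
\section{Concluding remarks}
%

\subsection{On the Li coefficients}\label{section_4_1}

Assume the Riemann hypothesis, and let $H$ be a realization given by Theorem \ref{thm_1} for $\zeta(s)$.
The unitary operator $U:=(H-i/2)(H+i/2)^{-1}$ has the eigenvalues $1-1/\rho$.
Since $|1-w|^2=2\Re(1-w)$ for $|w|=1$, the Li coefficients $\lambda_n=\sum_\rho[1-(1-1/\rho)^n]$ satisfy
\begin{equation}\label{eq_401}
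2\lambda_n=\Vert1-U^n\Vert_{\rm HS}^2,
\end{equation}
where the norm is the Hilbert--Schmidt norm.

This can be compared with the model space as follows.
For each distinct $\gamma$, let $\Pi_\gamma$ be the eigenprojection of $H$.
Its rank is the multiplicity $m_\gamma$ of the zero.
Let $\{F_\gamma\}$ be the orthonormal basis of the model space in \cite[Proposition 3.2]{Su23}.
Then $F_\gamma\mapsto m_\gamma^{-1/2}\Pi_\gamma$ defines a unitary map
from the model space onto the space of functions of $H$ which are Hilbert--Schmidt operators.
It sends
\[
G_n=\sum_\gamma\sqrt{\pi m_\gamma}\,\Bigl[1-\Bigl(1-\frac1\rho\Bigr)^n\Bigr]F_\gamma
\]
to $\sqrt\pi\,(1-U^n)$.
Thus Suzuki's formula $2\pi\lambda_n=\Vert G_n\Vert^2$ becomes \eqref{eq_401},
and the weights $m_\gamma$ become dimensions of eigenspaces.

\subsection{On the constant $C_0$}

Our proof gives an effective but very large value of $C_0$.
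Some lower bound for $qN$ is necessary.
Let $\gamma_0$ be Euler's constant.
Since $\int_0^1\{1/u\}\,du=1-\gamma_0$, the right-hand side of \eqref{eq_103}
for $\ell_n=\log(1+1/n)$, $n\geq N$, is
\[
\frac R\pi\left(\log\frac{R}{\pi N}-1+\gamma_0+o(1)\right)\qquad(R\to\infty).
\]
On the other hand, $\NN_{\Gamma_\chi}(0,R)=(R/\pi)(\log(qR/2\pi)-1+o(1))$.
Hence a realization with spectrum $\Gamma_\chi$ can exist only if $qN\geq2e^{\gamma_0}=3.56\ldots$.
For $\zeta(s)$, we even need $N\geq5$, because there is no zero with $|\gamma|\leq14.1$,
while $14.1\log(5/4)>\pi$.
We do not know the least admissible $N$.

\subsection{On arithmetic boundary conditions}\label{section_4_3}

By Theorem \ref{thm_2}, boundary conditions at the large integers produce every real multiset
obeying the Riemann--von Mangoldt formula.
In particular, the form of the operator imposes neither simplicity of the eigenvalues nor level repulsion.
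Any such property of the zeros must come from the choice of the boundary conditions.

There is an elementary arithmetic condition which detects the zeros.
For a nonprincipal character $\chi$ and $\Re(s)>0$, consider
\[
f_s(x)=x^{s-1}\sum_{n\leq x}\chi(n)n^{-s}=L(s,\chi)\,x^{s-1}+O(x^{-1}).
\]
It solves an eigenvalue equation for $\mathsf{D}$ between consecutive integers,
and its jump at $n$ is $\chi(n)/n$, independently of $s$.
On the critical line, $f_s\in L^2(1,\infty)$ if and only if $L(s,\chi)=0$.
However, $f_s\in L^2(1,\infty)$ for all $s$ with $0<\Re(s)<1/2$.
Hence the condition that the jumps be proportional to $\chi(n)/n$ does not define a symmetric operator.
It remains open whether one of the self-adjoint realizations in Theorem \ref{thm_1}
can be described in comparably explicit terms.

\end{document}
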